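\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\title{A short proof of the sharp threshold\\ for reconstructing points on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a set of $n$ real numbers, and reveal each distance between two of them independently with probability $(1+\eps)/n$. Zakharov proved that if $\eps=\omega(1/\ln n)$, then whp the revealed distances determine, up to isometry, almost all of the largest component of the 2-core.

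We give a short proof of this theorem in its whole range. A rank computation shows that in any other realisation of the distances, a small set of vertices meets all the folded cycles. One lemma about short paths, applied twice, then completes the argument. The proof also shows that a $(1-\delta)$-proportion of the component is determined as soon as $\eps\geq A(\delta)/\ln n$.
\end{abstract}

\section{Introduction}

Let $V\subseteq\mathbb{R}$ have $n$ elements, and let $\cG=G(V,p)$ be the binomial random graph on $V$. We think of its edges as the pairs whose distance is known. A map $\varphi:V\to\mathbb{R}$ is \emph{$\cG$-rigid} if $|\varphi(u)-\varphi(v)|=|u-v|$ for every edge $uv$. A set $U\subseteq V$ is \emph{reconstructible} if every $\cG$-rigid map is an isometry on $U$. The terminology is that of~\cite{Za}, except that we do not ask $\varphi$ to be injective, which only makes the results stronger. The \emph{2-core} of a graph is its largest subgraph of minimum degree at least $2$. We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$''.

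The reconstruction of arbitrary point sets from random distances was first considered by Benjamini and Tzalik~\cite{BeTz}. Gir\~ao, Illingworth, Michel, Powierski and Scott~\cite{GIMPS} found a reconstructible set of linear size for $p=42/n$, and conjectured that any constant greater than $1$ can replace $42$. Montgomery, Nenadov, Portier and Szab\'o~\cite{MNPS} showed that this is false if the points may be placed after the graph is seen. Portier~\cite{Po} proved the conjecture, with a set of size $\Omega(\eps^3n)$ for $p=(1+\eps)/n$ and fixed $\eps$. Zakharov then obtained the following result (\cite[Theorems~1.1 and~1.2, Corollary~1.3]{Za}). It is asymptotically optimal when $V$ is linearly independent over $\mathbb{Q}$.

\begin{theorem}[Zakharov]\label{th:1}
Let $\lambda=\lambda(n)$ satisfy $(\lambda-1)\ln n\to\infty$, and let $V$ be any set of $n$ real numbers. Then whp the largest component $\cC$ of the 2-core of $G(V,\lambda/n)$ contains a reconstructible set of $(1-o(1))|V(\cC)|$ vertices.
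\end{theorem}

Our purpose is to give a short proof of Theorem~\ref{th:1}. We deduce it from the next statement, which also applies when $(\lambda-1)\ln n$ is a large constant.

\begin{theorem}\label{th:2}
For every $\delta>0$ there is $A>0$ with the following property. Let $\lambda>1$ be constant, or let $\lambda\to1$ with $\lambda\geq1+A/\ln n$. Then, with $V$ and $\cC$ as above, whp $\cC$ contains a reconstructible set of at least $(1-\delta)|V(\cC)|$ vertices.
\end{theorem}

The proof rests on two lemmas. A rigid map either keeps or reverses the direction of each edge, and a cycle with edges of both kinds gives a linear equation in the points. A system of such equations with large rank is unlikely to hold. So the rank is small, and a basis of the columns is a small set of vertices meeting all these cycles (Lemma~\ref{lm:cycles}). Next, after deleting any small set from $\cC$ we can keep a large part in which every subset of at most half the size of $\cC$ is crossed by a short path (Lemma~\ref{lm:ears}). One application of this lemma shows that each rigid map is an isometry on most of $\cC$. A second application gives one set that works for all maps.

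Several ingredients come from earlier work. The plan of first finding a set that depends on the map is Zakharov's. Colouring the edges by direction appears in Garamv\"olgyi~\cite{Ga}, and both~\cite{Po} and~\cite{Za} expose the unlabelled graph before the positions of its vertices. The probability bound in Lemma~\ref{lm:cycles} is close to Portier's bound for a partition to be a ``witness'', and we prove it by the familiar count of free coordinates, as in Odlyzko~\cite{Od}. Discarding sets with small boundary is a standard way to repair an expander~\cite{BBCES}, and is also used in~\cite{Po}. Claim~\ref{cl:Y} is a variant of the estimates for short paths in~\cite{GIMPS,Za}.

What we add is the passage from the rank to a set of vertices, and the double use of Lemma~\ref{lm:ears}. These replace the union bounds of~\cite{Za} over partitions, spanning trees and connected subsets, and also its separate argument for $\lambda\to1$. Apart from classical facts on sizes of components and cores, we quote only the model of the giant component from~\cite{DKLP,DLP}, on which~\cite{Za} also relies.

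Section~\ref{sc:toy} treats a toy example, and Section~\ref{sc:prelim} collects the properties of the random graph that we need. In Section~\ref{sc:dep} we prove the two lemmas and find the map-dependent set. Theorems~\ref{th:2} and~\ref{th:1} are proved in Sections~\ref{sc:set} and~\ref{sc:main}, and Section~\ref{sc:disc} contains closing remarks.

\section{Toy example}\label{sc:toy}

We begin with a well-known special case, whose proof is the model for the general one.

\begin{proposition}\label{pr:toy}
If $V$ is linearly independent over $\mathbb{Q}$, then the vertex set of every 2-connected subgraph of $\cG$ is reconstructible.
\end{proposition}

For any $V$ and any $\cG$-rigid map $\varphi$, define the \emph{sign} of an edge $uv$ by
\[
\sigma(uv):=\frac{\varphi(u)-\varphi(v)}{u-v}\in\{-1,1\}.
\]
Call a cycle \emph{mixed} if it has edges of both signs. Summing the increments of $\varphi$ around a cycle $v_0v_1\ldots v_\ell$, where $v_\ell=v_0$, gives
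\begin{equation}\label{eq:cycle}
\sum_{i=1}^{\ell}\sigma(v_{i-1}v_i)\,(v_i-v_{i-1})=0.
\end{equation}
The coefficient of a vertex in~\eqref{eq:cycle} is the difference between the signs of its two edges on the cycle. Thus the equation has a non-zero coefficient exactly when the cycle is mixed.

\begin{claim}\label{cl:block}
If a 2-connected subgraph $\cH\subseteq\cG$ has no mixed cycle, then $\varphi$ is an isometry on $V(\cH)$.
\end{claim}

\begin{proof}
Any two edges of $\cH$ lie on a common cycle, so all edges have the same sign $s$. Then $\varphi(v)-sv$ takes equal values at adjacent vertices, and so is constant on $V(\cH)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:toy}]
By~\eqref{eq:cycle} and linear independence, no cycle is mixed. Now apply Claim~\ref{cl:block}.
\end{proof}

\section{Preliminaries}\label{sc:prelim}

In Sections~\ref{sc:prelim}--\ref{sc:set} we let $\cG=G(V,\lambda/n)$, where $\lambda=1+\eps>1$ either is constant or tends to $1$ with $\eps\geq1/\ln n$. Constants may depend on $\lambda$ in the first case, but not in the second. We always take $n$ large.

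The \emph{kernel} $\cK$ is the multigraph obtained from $\cC$ by suppressing the vertices of degree $2$. Put
\[
t:=|V(\cC)|,\qquad h:=|E(\cC)|,\qquad m:=|E(\cK)|.
\]
For disjoint $X,Z\subseteq V(\cC)$, let $e(X,Z)$ be the number of edges of $\cC$ between them, and let $\partial Z:=e(Z,V(\cC)\setminus Z)$.

\subsection{Contiguous model}

The following is due to Ding, Lubetzky and Peres~\cite[Theorem~1]{DLP} for constant $\lambda$, and to Ding, Kim, Lubetzky and Peres~\cite[Theorem~2]{DKLP} for $\lambda\to1$.

\begin{theorem}\label{th:model}
Let $\mu<1$ satisfy $\mu e^{-\mu}=\lambda e^{-\lambda}$. A graph property that holds whp in the model below also holds whp for the 2-core of the largest component of $\cG$.
\begin{enumerate}
\item Let $\Lambda$ be normal with mean $\lambda-\mu$, and with variance $1/n$ if $\lambda$ is constant and $1/(\eps n)$ otherwise. Let $D_1,\ldots,D_n$ be independent $\mathrm{Poisson}(\Lambda)$ variables, conditioned on $\sum_uD_u\mathbf{1}_{D_u\geq3}$ being even.
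\item Let $\cK$ be a random multigraph whose degrees are those $D_u$ that are at least $3$.
\item Replace each edge $e$ of $\cK$ by a path $\cP_e$ of length $\ell_e$, where the lengths are independent and $\mathbb{P}(\ell_e=j)=\mu^{j-1}(1-\mu)$ for $j\geq1$.
\end{enumerate}
\end{theorem}

As in those papers (see the proof of~\cite[Lemma~3.5]{DKLP}), the multigraph in step~2 comes from the \emph{pairing model}: vertex $u$ receives $D_u$ half-edges, and all half-edges are matched uniformly at random.

The 2-core in Theorem~\ref{th:model} is connected, and we shall see that whp it has $\Theta(\eps^2n)$ vertices. Whp all other components of $\cG$ have at most $n^{2/3}$ vertices~\cite[Chapter~5]{JLR}. So whp this 2-core is $\cC$.

\subsection{Properties of the 2-core}

We use the model only through the following lemma.

\begin{lemma}\label{lm:S}
For every $\delta>0$ there is $\gamma>0$ such that whp
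\begin{itemize}
\item[S1] $m=\Theta(\eps^3n)$, and both $t$ and $h$ are $\Theta(m/\eps)$;
\item[S2] every $X\subseteq V(\cC)$ satisfies $\partial X\leq2|X|+O(\sqrt{m|X|})$;
\item[S3] every $Z\subseteq V(\cC)$ with $\partial Z\leq\gamma m$ satisfies $\min(|Z|,t-|Z|)\leq\delta t$.
\end{itemize}
\end{lemma}

For S3 we need a weak form of the known expansion of the kernel (\cite[Lemma~5.3]{BKW}, \cite[Lemma~3.5]{DKLP}). We include the usual count for completeness. Write $d(S)$ for the sum of the degrees of the vertices in $S$.

\begin{claim}\label{cl:exp}
For every $\beta\in(0,1/2)$ there is $\gamma\in(0,\beta)$ such that the following holds whp in the pairing model with $m\to\infty$ edges and minimum degree at least $3$. More than $\gamma m$ edges leave every vertex set $S$ with $\beta\leq d(S)/2m\leq1-\beta$.
\end{claim}

\begin{proof}
Let $H(x):=-x\ln x-(1-x)\ln(1-x)$. Choose $\gamma$ so small that $H(y)-2H(\gamma/2)\geq\frac56H(x)$ whenever $x\in[\beta,1-\beta]$ and $|x-y|\leq\gamma$. Fix such an $x$. All degrees are at least $3$, so
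\[
\sum_Sx^{d(S)/3}(1-x)^{(2m-d(S))/3}=\prod_v\left(x^{d(v)/3}+(1-x)^{d(v)/3}\right)\leq1.
\]
Hence at most $e^{2mH(x)/3}$ sets $S$ have $d(S)=2xm$.

Suppose that at most $\gamma m$ edges leave such a set $S$. There are at most $\sum_{j\leq\gamma m}\binom{2m}{j}\leq e^{2mH(\gamma/2)}$ choices for the half-edges of $S$ that they use. The other $2i$ half-edges of $S$, where $|x-i/m|\leq\gamma$, are matched among themselves. This has probability
\[
\binom{m}{i}\Big/\binom{2m}{2i}\leq\binom{m}{i}^{-1}\leq(m+1)e^{-mH(i/m)}.
\]
Multiplying the three bounds and summing over the at most $2m$ values of $x$, we see that the claim fails with probability at most $2m(m+1)e^{-mH(\beta)/6}=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:S}]
We work in the model. Here $\mu=\Theta(1)$ and $1-\mu=\Theta(\eps)$, and whp $\Lambda=\Theta(\eps)$. The parity condition has probability at least $1/2$, so it does not affect statements that hold whp. For each fixed $j\geq1$, the $j$-th moment of $D_u\mathbf{1}_{D_u\geq3}$ is $\Theta(\eps^3)$, and those of $\ell_e$ and $\ell_e-1$ are $\Theta(\eps^{-j})$. As $\eps^3n\to\infty$, Chebyshev's inequality shows that whp $m=\Theta(\eps^3n)$, that $\sum_e\ell_e$ and $\sum_e(\ell_e-1)$ are $\Theta(m/\eps)$, and that
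\begin{equation}\label{eq:moments}
\sum_{v\in V(\cK)}d(v)^2=O(m),\qquad\sum_{e\in E(\cK)}\ell_e^2=O(m/\eps^2).
\end{equation}
Now S1 follows from $\sum_e(\ell_e-1)\leq t\leq h=\sum_e\ell_e$. Also $\partial X\leq2|X|+d(X\cap V(\cK))$, so S2 follows from~\eqref{eq:moments} and the Cauchy--Schwarz inequality.

For S3, take a small $\beta>0$ and the corresponding $\gamma$ from Claim~\ref{cl:exp}. Let $\partial Z\leq\gamma m$ and $S:=Z\cap V(\cK)$. At most $\gamma m$ of the paths $\cP_e$ contain an edge leaving $Z$, so at most $\gamma m$ edges of $\cK$ leave $S$. Replacing $Z$ by its complement if necessary, we may therefore assume that $d(S)<2\beta m$. A path $\cP_e$ that meets $Z$ has an end in $S$ or contains an edge leaving $Z$. So $Z$ is covered by at most $3\beta m$ paths. By Cauchy--Schwarz, \eqref{eq:moments} and S1,
\[
|Z|\leq2\Bigl(3\beta m\sum_e\ell_e^2\Bigr)^{1/2}=O(\sqrt{\beta}\,t).
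\]
This is at most $\delta t$ if $\beta$ is small enough.
\end{proof}

\subsection{Short paths and cycles}

Let $R:=\lfloor\ln n/(6\ln(2\lambda))\rfloor=\Theta(\ln n)$. A path or cycle is \emph{short} if it has at most $2R$ edges. A path $v_0\ldots v_\ell$ is \emph{degenerate} if $\sum_{i\in I}(v_i-v_{i-1})=0$ for some non-empty $I\subseteq\{1,\ldots,\ell\}$. Let $Y$ be the set of vertices that lie on a short cycle or a short degenerate path of $\cC$.

\begin{claim}\label{cl:Y}
Whp $|Y|\leq\sqrt n$.
\end{claim}

\begin{proof}
Given $I$, the equation determines $v_{\max I}$ from the other $\ell$ vertices. So the expected number of degenerate paths of length $\ell$ in $\cG$ is at most $2^\ell n^\ell(\lambda/n)^\ell=(2\lambda)^\ell$. The expected number of cycles of length $\ell$ is at most $\lambda^\ell$. Since $(2\lambda)^{2R}\leq n^{1/3}$, we get $\mathbb{E}|Y|=O(n^{1/3}\ln n)$, and Markov's inequality applies.
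\end{proof}

\section{Reconstructing a large map-dependent subset}\label{sc:dep}

In this section and the next we fix $\delta\in(0,1/6)$, take $\gamma$ from Lemma~\ref{lm:S}, and assume that $\eps\ln n\geq A$ for a sufficiently large constant $A$. When $\lambda$ is constant, this holds for all large $n$ whatever the value of $A$. The aim of this section is the following.

\begin{lemma}\label{lm:dep}
Whp every $\cG$-rigid map $\varphi$ is an isometry on some set $U_\varphi\subseteq V(\cC)$ with $|U_\varphi|\geq(1-\delta)t$.
\end{lemma}

We derive it from the two lemmas announced in the introduction.

\begin{lemma}\label{lm:cycles}
Whp, for every $\cG$-rigid map $\varphi$, some set $X_\varphi\subseteq V(\cC)$ of at most $2h/\ln n$ vertices meets every mixed cycle of $\cC$.
\end{lemma}

\begin{definition}
Let $B\subseteq U\subseteq V(\cC)$. An \emph{ear} of $B$ in $U$ is a short path in $\cC[U]$, of length at least $2$, whose inner vertices lie in $B$ and whose two (distinct) ends lie outside $B$.
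\end{definition}

\begin{lemma}\label{lm:ears}
Assume S1--S3. Let $Y\subseteq X\subseteq V(\cC)$ and $|X|\leq3h/\ln n$. Then there is $U\subseteq V(\cC)\setminus X$ with $|U|\geq(1-\delta)t$ such that every non-empty $B\subseteq U$ with $|B|\leq t/2$ has an ear in $U$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:dep}]
By S1 and Claim~\ref{cl:Y}, whp $|Y|\leq h/\ln n$. So for each $\varphi$ we may apply Lemma~\ref{lm:ears} with $X=X_\varphi\cup Y$. Call the resulting set $U_\varphi$.

The graph $\cC[U_\varphi]$ is 2-connected. Indeed, suppose that it is disconnected after deleting a set $W$ of at most one vertex. The smallest remaining component has at most $t/2$ vertices, so it has an ear in $U_\varphi$. Both ends of this ear must lie in $W$, which is impossible. As $U_\varphi$ avoids $X_\varphi$, it spans no mixed cycle, and Claim~\ref{cl:block} applies.
\end{proof}

\subsection{Proof of Lemma~\ref{lm:cycles}}

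Condition on $\cC$ being isomorphic to a given graph $\cH$ with vertex set $\{1,\ldots,t\}$ and $h\geq t$ edges. The law of $\cG$ is invariant under permutations of $V$. So we may take $\cC$ to be the image of $\cH$ under a uniformly random vector $x\in V^t$ with distinct coordinates. The number of such vectors is $n(n-1)\cdots(n-t+1)\geq(n!)^{t/n}\geq(n/e)^t$.

Fix $\sigma:E(\cH)\to\{-1,1\}$. Writing~\eqref{eq:cycle} for every cycle of $\cH$ gives a linear system $M_\sigma x=0$, with a row for each cycle and a column for each vertex. This system holds whenever $\sigma$ is the sign pattern of a rigid map. Choose a set $X_\sigma$ of vertices whose columns form a basis of the column space of $M_\sigma$. It has two properties.
\begin{itemize}
\item \emph{$X_\sigma$ meets every mixed cycle.} The row of a mixed cycle is non-zero. Since the columns in $X_\sigma$ span all the others, this row has a non-zero entry in one of them. The corresponding vertex lies on the cycle.
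\item \emph{$\mathbb{P}(M_\sigma x=0)\leq e^tn^{-|X_\sigma|}$.} Since the columns in $X_\sigma$ are independent, a solution is determined by its coordinates outside $X_\sigma$. So $V^t$ contains at most $n^{t-|X_\sigma|}$ solutions.
\end{itemize}
There are $2^h$ choices of $\sigma$. Hence the probability that $M_\sigma x=0$ for some $\sigma$ with $|X_\sigma|>2h/\ln n$ is at most $2^he^te^{-2h}\leq(2/e)^h$. Whp $h\to\infty$ by S1, and the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lm:ears}}

By S1, both $|X|$ and $t/R$ are $O(m/(\eps\ln n))=O(m/A)$. So S2 gives
\[
\partial X+2t/R=O(m/\sqrt A)\leq\gamma m,
\]
provided that $A$ is large enough. Among all sets $Z$ with $X\subseteq Z\subseteq V(\cC)$ and $|Z|\leq2t/3$, choose one that minimises
\[
\partial Z-2|Z|/R.
\]
Since $|X|=O(t/\ln n)$, the set $X$ itself is a candidate. Comparing with it gives $\partial Z\leq\partial X+2t/R\leq\gamma m$, so $|Z|\leq\delta t$ by S3. We show that $U:=V(\cC)\setminus Z$ is as required.

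If $B\subseteq U$ and $|B|\leq t/2$, then $Z\cup B$ is also a candidate. Comparing with it gives
\begin{equation}\label{eq:min}
e(B,U\setminus B)\geq e(B,Z)+2|B|/R.
\end{equation}
Taking $B$ to be a single vertex, we see that each vertex of $U$ has more than half of its $\cC$-neighbours in $U$. So $\cC[U]$ has minimum degree at least $2$. It has no short cycle, because $U$ avoids $Y$.

Suppose now that a non-empty $B\subseteq U$ with $|B|\leq t/2$ has no ear in $U$. Extend each edge $v_0v_1$ with $v_0\in U\setminus B$ and $v_1\in B$ to a non-backtracking walk $v_0v_1\ldots v_R$ in $\cC[U]$. This walk is a path, as there is no short cycle. Its vertices $v_1,\ldots,v_R$ all lie in $B$, as there is no ear.

The paths built from two different edges $v_0v_1$ and $w_0w_1$ share no vertex of $B$. Otherwise $v_1$ and $w_1$ would be joined inside $B$ by a path of length at most $2R-2$. Adding the two edges would give an ear if $v_0\neq w_0$, and a short cycle if $v_0=w_0$. Therefore, by~\eqref{eq:min},
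\[
|B|\geq R\cdot e(B,U\setminus B)\geq2|B|,
\]
a contradiction. \qed

\section{Describing the reconstructible subset}\label{sc:set}

A second use of Lemma~\ref{lm:ears} removes the dependence on the map.

\begin{proof}[Proof of Theorem~\ref{th:2}]
Whp S1--S3 hold, $|Y|\leq h/\ln n$, and the conclusion of Lemma~\ref{lm:dep} holds. Let $U$ be the set given by Lemma~\ref{lm:ears} for $X=Y$. Then $|U|\geq(1-\delta)t$, and we claim that $U$ is reconstructible.

Let $\varphi$ be $\cG$-rigid. After composing it with an isometry of $\mathbb{R}$, we may assume that it fixes every point of $U_\varphi$. Then $B:=\{v\in U:\varphi(v)\neq v\}$ has at most $\delta t$ elements. Suppose that $B$ is non-empty, and let $v_0\ldots v_\ell$ be an ear of $B$ in $U$. Put $I:=\{i:\sigma(v_{i-1}v_i)=-1\}$. The map $\varphi$ fixes $v_0$ but not $v_1$, so $1\in I$. It also fixes $v_\ell$, so
\[
0=(v_\ell-v_0)-(\varphi(v_\ell)-\varphi(v_0))=2\sum_{i\in I}(v_i-v_{i-1}).
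\]
Thus the ear is a short degenerate path, which is impossible as $U$ avoids $Y$. Hence $\varphi$ fixes every point of $U$.
\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{sc:main}

It remains to cover non-constant $\lambda$ that do not tend to $1$, which we do by monotonicity as in~\cite{Za}.

\begin{proof}[Proof of Theorem~\ref{th:1}]
It suffices to show, for each fixed $\delta\in(0,1/6)$, that whp $\cC$ contains a reconstructible set of at least $(1-2\delta)|V(\cC)|$ vertices. Passing to subsequences, we may assume that $\lambda\to\lambda_0\in[1,\infty]$. If $\lambda_0=1$, then Theorem~\ref{th:2} applies directly, so let $\lambda_0>1$.

For constant $\lambda>1$, whp both the 2-core and its largest component have $(c(\lambda)+o(1))n$ vertices, where $c(\lambda)=(1-\mu)(1-\mu/\lambda)$; see~\cite[Lemma~2.16]{FrKa} and~\cite[Section~3]{DLP}. The function $c$ is positive and continuous, and it tends to $c(\infty):=1$. Choose constants $1<\lambda'<\lambda_0<\lambda''$ with $c(\lambda')>(1-\delta)c(\lambda'')$, except that we put $\lambda''=\infty$ if $\lambda_0=\infty$. Couple the corresponding graphs so that $\cG'\subseteq\cG\subseteq\cG''$, where $\cG''$ is complete if $\lambda''=\infty$.

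By Theorem~\ref{th:2}, whp the largest component of the 2-core of $\cG'$ contains a set $U$ of size at least $(1-\delta)(c(\lambda')-o(1))n$ that is reconstructible in $\cG'$. This set is also reconstructible in $\cG$, and it lies in one component of the 2-core of $\cG$. Whp it contains at least a $(1-2\delta)$-proportion of the 2-core of $\cG''$, and hence of the 2-core of $\cG$. As $1-2\delta>1/2$, the component containing it is $\cC$.
\end{proof}

\section{Discussion}\label{sc:disc}

The proof shows where the scale $1/\ln n$ comes from. There are $2^h$ sign patterns and each independent equation costs a factor of $n$, so we have to delete about $h/\ln n$ vertices. The 2-core withstands this as long as that number is small compared with the number of edges of the kernel, which is of order $\eps h$.

Zakharov~\cite{Za} conjectured that, for $\lambda=1+A/\ln n$, reconstructible sets of size $\Omega(n/\ln^2n)$ appear at a critical value of the constant $A$. Theorem~\ref{th:2} and S1 show that such sets exist whp for all large $A$. Our argument says nothing about small $A$, or about whether the transition is sharp.

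\end{document}
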